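\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\def\Hreg{\operatorname{Hreg}}
\def\decHreg{\operatorname{decHreg}}
\def\reg{\operatorname{reg}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\bp{{\mathbf p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Hilbert regularity for positive gradings]{Hilbert regularity over positively graded\\ polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

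\begin{document}

\begin{abstract}
The Hilbert regularity of a series $H$ is the least Castelnuovo-Mumford regularity of a module with Hilbert series $H$. Bruns, Moyano-Fern\'andez and Uliczka described it arithmetically over standard graded polynomial rings. We treat all positive $\ZZ$-gradings. Our main result determines the Hilbert regularity from $H$ up to an additive constant that depends only on the ring. For a class of gradings that includes all those with at most three variables of degree $\ne1$ we determine it exactly, through Hilbert decompositions. This exact description fails in four variables. In general no exact arithmetical description exists, because the Hilbert regularity can depend on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of the restrictions that the Hilbert series of a graded module imposes on its homological invariants. Let $R=K[x_1,\dots,x_n]$ be a polynomial ring over a field, graded by positive integer weights $w_i=\deg x_i$. Modules are finitely generated and graded, and \cite{BH} is our reference for commutative algebra.

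The \emph{Hilbert regularity} $\Hreg H$ is the least regularity of an $R$-module with Hilbert series $H$. It was introduced by Bruns, Moyano-Fern\'andez and Uliczka \cite{BMU} as a counterpart of Hilbert depth \cite{U}. Their main result \cite[Theorems 4.7 and 4.10]{BMU} computes it from the coefficients of $H$ when all weights are $1$. The proof starts from the equality $\Hreg H=\decHreg H$, where the right hand side admits only direct sums of shifted polynomial rings in subsets of the variables. They leave open whether this equality holds for other gradings.

For general weights, the question of which series are Hilbert series is studied in \cite{MU,KMU}, and Hilbert depth in two variables is determined in \cite{MU}. Hilbert functions under a bound on the regularity are described by Murai \cite{Mu} for ideals and by Boij and Smith \cite{BS} at the level of cones, both in the standard grading. We know of no earlier determination of the Hilbert regularity for unequal weights.

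Our objective is to remove the hypothesis on the grading. Let $L$ be the least common multiple of the weights, and collect the $L$ constituents of the Hilbert quasi-polynomial of $H$ in a vector $\bp(z)$ of polynomials. Let $C_k\subset\RR^{\ZZ/L}$ be the cone spanned by the indicator functions of the residue classes modulo those numbers that divide more than $k$ of the weights. Let $\rho(H)$ be the infimum of the real $z$ such that the derivative $\bp^{(k)}(z)$ lies in $C_k$ for every $k$. Theorem \ref{main} provides a constant $c=c(R)$ such that
$$
\max\{\deg H,\rho(H)\}-c\le\Hreg H\le\decHreg H\le\max\{\deg H,\rho(H)\}+c
$$
for all $H$. The constant is not explicit.

For many weights there is an exact answer. Theorem \ref{exact} proves $\Hreg H=\decHreg H$ and describes this number if, for instance, at most three weights differ from $1$. If each weight divides the next one, Theorem \ref{chain} gives a closed formula. It contains the standard graded case.

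In general an error term is unavoidable. For every $n\ge4$ the difference $\decHreg H-\Hreg H$ can exceed any given multiple of the largest weight (Theorem \ref{gap}). So the equality asked for in \cite{BMU} holds for all positive $\ZZ$-gradings of $R$ if and only if $n\le3$. Moreover, $\Hreg H$ can depend on the characteristic of $K$ (Theorem \ref{char}), so that no formula in $H$ and the weights alone can be exact. We do not classify the individual weight vectors for which the equality holds.

The main difficulty is the lower bound for $\Hreg H$. A facet of $C_k$ is given by a linear form $\lambda$ that may have negative coefficients. We realize a multiple of $\lambda$ as the rank function of a perfect complex on an open part of the weighted projective stack. We then prove a positivity statement for Euler characteristics against this complex, uniformly for all modules of bounded regularity.

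Section \ref{sect:bound} adapts the boundary presentations of \cite{BMU} to weights, and Section \ref{sect:exact} contains the exact results. The perfect complexes are constructed in Section \ref{sect:perf} and applied in Section \ref{sect:ari}. The two counterexamples form Section \ref{sect:ex}.

\section{Hilbert regularity and boundary presentations}\label{sect:bound}

For $S\subset[n]=\{1,\dots,n\}$ we set
$$
D_S=\prod_{i\in S}(1-t^{w_i}),\qquad \sigma_S=\sum_{i\in S}(w_i-1),\qquad m_S=\gcd(w_i:i\in S),
$$
and $\sigma=\sigma_{[n]}$. With $\mm=(x_1,\dots,x_n)$, the regularity of $M$ is
$$
\reg M=\max\{i+j:H^i_\mm(M)_j\ne0\}.
$$
It is unaffected by an extension of $K$ and by restriction to a graded polynomial subring over which $M$ is finite. By \cite[Proposition 1.2]{Sy}, see also \cite[Theorem 3.5]{DS},
\begin{equation}\label{tor}
\reg M=\max\{j-i:\Tor_i^R(K,M)_j\ne0\}-\sigma .
\end{equation}
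Let $K[S]=R/(x_i:i\notin S)$. Then $K[S](-a)$ has Hilbert series $t^a/D_S$ and regularity $a-\sigma_S$. A \emph{Hilbert decomposition} of $H$ is a finite direct sum of such modules with Hilbert series $H$. Every Hilbert series has one \cite[Theorem 2.1]{MU}.

\begin{definition}
A series is \emph{$r$-decomposable} if it is a finite sum of fractions $t^a/D_S$ with $a\le r+\sigma_S$. For the Hilbert series $H$ of a nonzero module we set
$$
\Hreg H=\min\{\reg N:H_N=H\},\qquad \decHreg H=\min\{r:H\text{ is $r$-decomposable}\}.
$$
\end{definition}

Clearly $\Hreg H\le\decHreg H$. Write $H=\sum_jh(j)t^j$, and let $P$ be the quasi-polynomial that agrees with $h$ in large degrees. The degree $\deg H$ of the rational function $H$ is the largest $j$ with $h(j)\ne P(j)$. If $H=H_M$, then
\begin{equation}\label{serre}
h(j)-P(j)=\sum_i(-1)^i\dim_KH^i_\mm(M)_j;
\end{equation}
see \cite[4.4.3]{BH}. In particular $\deg H\le\Hreg H$.

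Let $\Gamma_r$ be the additive monoid generated by the quasi-polynomials of the finitely many fractions
\begin{equation}\label{gens}
t^a/D_S,\qquad S\ne\emptyset,\quad r\le a\le r+\sigma_S .
\end{equation}

\begin{proposition}\label{boundary}
A Hilbert series $H$ is $r$-decomposable if and only if
$$
\deg H\le r,\qquad h(r)\ge P(r),\qquad P\in\Gamma_r .
$$
These conditions involve only the coefficients $h(j)$ with $j\ge r$. Moreover $\Gamma_r\subset\Gamma_{r+1}$.
\end{proposition}

\begin{proof}
To a term with $a<r$ and $i\in S$ we apply the relation
\begin{equation}\label{push}
\frac{t^a}{D_S}=\frac{t^{a+w_i}}{D_S}+\frac{t^a}{D_{S\setminus\{i\}}}.
\end{equation}
Both new terms are allowed in an $r$-decomposition, since $a+w_i\le r+\sigma_S$ and $a<r$. After finitely many steps an $r$-decomposable series has a \emph{boundary presentation}: it is the sum of a nonnegative Laurent polynomial of degree $\le r$ and of fractions \eqref{gens}. Hence its quasi-polynomial lies in $\Gamma_r$. This also proves $\Gamma_{r-1}\subset\Gamma_r$.

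The fractions \eqref{gens} have degree $<r$ and no terms of degree $<r$. A sum of them with quasi-polynomial $P$ is therefore equal to $\sum_{j\ge r}P(j)t^j$. So a boundary presentation exists exactly when $P\in\Gamma_r$ and $H-\sum_{j\ge r}P(j)t^j$ is nonnegative of degree $\le r$.
\end{proof}

\section{Exact characterization of the Hilbert regularity}\label{sect:exact}

In this section we show, for suitable weights, that $H_M$ is $r$-decomposable whenever $\reg M\le r$. For this purpose we may assume that $K$ is infinite. Part (a) of the next lemma is the reduction used in \cite[Section 2]{BMU}; for (b) compare \cite[Proposition 2.4]{MU}.

\begin{lemma}\label{reduce}
Let $\reg M\le r$.
\begin{itemize}
\item[(a)] There is a free submodule $F$ such that $H_F$ is $r$-decomposable and $M/F$ is a torsion module of regularity $\le r$.
\item[(b)] If $T$ is the largest submodule of dimension $\le1$, then $H_T$ is $r$-decomposable and $\reg M/T\le r$.
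\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{tor}, $M$ has homogeneous generators of degree $\le r+\sigma$. Let $F$ be spanned by a maximal linearly independent subset of them. Then $\reg F\le r$ and $\reg M/F\le\max\{\reg M,\reg F-1\}$.

(b) We have $H^0_\mm(M/T)=0$ and $H^i_\mm(T)=0$ for $i\ge2$. So all connecting maps in local cohomology vanish, and both $T$ and $M/T$ have regularity $\le r$. Set $T_0=T$ and $T_i=H^0_{(x_1,\dots,x_i)}(T)$. The variable $x_i$ is a nonzerodivisor on $T_{i-1}/T_i$. The same argument therefore shows, inductively, that $T_i$ and $T_{i-1}/T_i$ have regularity $\le r$. Now $T_{i-1}/T_i$ has dimension $\le1$ and so is finite and free over $K[x_i]$, while $T_n$ has finite length.
\end{proof}

\begin{proposition}\label{three}
If $n\le3$, then $\Hreg H=\decHreg H$ for all $H$.
\end{proposition}

\begin{proof}
Let $\reg M\le r$. By Lemma \ref{reduce} we may assume that $n=3$ and that all associated primes of $M$ have dimension $2$. Then $H^1_\mm(M)$ has finite length, and the $\mm$-transform $M'$ of $M$ fits into an exact sequence
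$$
0\to M\to M'\to H^1_\mm(M)\to0 .
$$
The module $M'$ is Cohen-Macaulay of dimension $2$, has regularity $\le r$, and agrees with $M$ in degrees $\ge r$. By Proposition \ref{boundary} it is enough to decompose $H_{M'}$.

The minimal resolution of $M'$ is a square matrix $\bigoplus_lR(-b_l)\to\bigoplus_lR(-a_l)$ with nonzero determinant, and $b_l\le r+\sigma+1$ by \eqref{tor}. After a permutation the diagonal entries are nonzero. So each $b_l-a_l$ is a sum of weights, and $t^{a_l}-t^{b_l}$ is a telescoping sum of terms $t^a(1-t^{w_i})$ with $a+w_i\le b_l$. Such a term contributes $t^a/D_S$ to $H_{M'}$, where $S=[3]\setminus\{i\}$ and $a\le r+\sigma_S$.
\end{proof}

Call the list of weights \emph{reducible} if it can be shortened to length $\le3$ by repeatedly deleting an entry that
\begin{itemize}
\item[(A)] divides all other entries of the current list, or
\item[(B)] is a multiple of all other entries of the current list, with at most one exception.
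\end{itemize}
Examples are $(1,\dots,1,a,b,c)$ and $(a,b,c,ab)$ for arbitrary $a,b,c$, and all chains under divisibility.

\begin{theorem}\label{exact}
If the weights are reducible, then
$$
\Hreg H=\decHreg H=\min\{r:\ \deg H\le r,\ h(r)\ge P(r),\ P\in\Gamma_r\}.
$$
\end{theorem}

\begin{proof}
By Propositions \ref{boundary} and \ref{three} it suffices to show that the first equality passes from the shortened list to the original one. Let $\reg M\le r$.

(A) Let $w_1$ divide all weights. By Lemma \ref{reduce}(a) we may assume that a form $g\ne0$ annihilates $M$. Choose $c_i\in K$ with $g(1,c_2,\dots,c_n)\ne0$, and set $x_i'=x_i-c_ix_1^{w_i/w_1}$. Up to a scalar, $g$ is monic in $x_1$ over $K[x_2',\dots,x_n']$. Hence $M$ is finite over this subring, and the hypothesis applies to it.

(B) Let $w_n$ be the deleted weight. By Lemma \ref{reduce}(b) we may assume that all associated primes of $M$ have dimension $\ge2$. None of them contains all $x_i$ with $w_i\mid w_n$. So a general linear combination $g$ of the corresponding powers $x_i^{w_n/w_i}$ is a nonzerodivisor on $M$, and $R/(g)\cong K[x_1,\dots,x_{n-1}]$. Since $\reg M/gM\le r+w_n-1$, the series $H_{M/gM}$ is $(r+w_n-1)$-decomposable with sets $S\subset[n-1]$. Division by $1-t^{w_n}$ gives an $r$-decomposition of $H_M$.
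\end{proof}

For chains under divisibility the condition $P\in\Gamma_r$ can be replaced by explicit inequalities. These are also the weights for which Dalzotto and Sbarra \cite{DS} showed that reverse lexicographic generic initial ideals preserve the regularity. We write $\nabla_wP(j)=P(j)-P(j-w)$.

\begin{theorem}\label{chain}
Let $w_1\mid w_2\mid\dots\mid w_n$ and $\sigma_j=\sum_{i\ge j}(w_i-1)$. Then $\Hreg H$ is the least $r\ge\deg H$ such that $h(r)\ge P(r)$ and
\begin{equation}\label{ineq}
\nabla_{w_{j+1}}\cdots\nabla_{w_n}P(r-1+b)\ge0\qquad\text{for }1\le j\le n,\quad\sigma_{j+1}\le b\le\sigma_j .
\end{equation}
\end{theorem}

\begin{proof}
Let $S_j=\{j,\dots,n\}$, and call the fractions $t^a/D_{S_j}$ with $j\le n$ and $r+\sigma_{j+1}\le a\le r+\sigma_j$ \emph{basic}. If $\Hreg H\le r$, then repeated use of step (A) yields an $r$-decomposition involving only $S_1,\dots,S_{n+1}=\emptyset$. Apply \eqref{push} with $i=j$ as long as there is a term $t^a/D_{S_j}$ with $j\le n$ and $a<r+\sigma_{j+1}$. This shows that $P$ is an $\NN$-linear combination of the quasi-polynomials of basic fractions. Conversely, such a combination lies in $\Gamma_r$.

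The number of basic fractions is $\sum w_i$. This is the dimension of the space of quasi-polynomials of all series $Q/D_{[n]}$ with $Q\in\QQ[t^{\pm1}]$. So it remains to check that the linear forms in \eqref{ineq} are dual to the basic fractions.

The operator with index $j$ turns $t^a/D_{S_l}$ into a Laurent polynomial if $l>j$. For $l=j$ it yields the indicator function of $a+w_j\ZZ$, and both $a$ and $r-1+b$ run through all residues modulo $w_j$. For $l<j$ it yields the quasi-polynomial of $t^a/D_{\{l,\dots,j\}}$, which vanishes at the integers strictly between $a-w_l-\dots-w_j$ and $a$. The integers $r-1+b$ are among these, since
$$
a-w_l-\dots-w_j\le r+\sigma_{j+1}-2\qquad\text{and}\qquad a\ge r+\sigma_j .\qedhere
$$
\end{proof}

\begin{example}
In the standard grading \eqref{ineq} reads $\nabla_1^kP(r-1)\ge0$ for all $k$. This restates the main result of \cite{BMU} without a distinction of cases. For the series $H=(1-t+t^3)/(1-t)^2$ considered there, $\deg H=1$ and $P(j)=j-1$, so that $\Hreg H=2$.
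\end{example}

\section{Perfect complexes with prescribed ranks}\label{sect:perf}

For a divisor $m$ of $L$, let $\delta_{j,m}\in\RR^{\ZZ/L}$ be the indicator function of $j+m\ZZ$. Throughout this section we fix $k$ with $0\le k<n$ and a vector $\lambda\in\ZZ^{\ZZ/L}$ such that
\begin{equation}\label{dual}
\lambda(j,S):=\langle\lambda,\delta_{j,m_S}\rangle\ge0\qquad\text{for all $j$ and all $S$ with }|S|>k .
\end{equation}

Let $X=[(\operatorname{Spec}R\setminus\{\mm\})/{\mathbb G}_m]$ be the weighted projective stack. Its points are the homogeneous primes $\pp\ne\mm$. For a form $f$ of positive degree, the coherent sheaves on the open set $D(f)$ are the graded $R_f$-modules, and taking sections is the exact functor of passing to degree $0$. The sheaf $\cO(j)$ corresponds to $R(j)$. We set
$$
S(\pp)=\{i:x_i\notin\pp\},\qquad U_S=D\Big(\prod_{i\in S}x_i\Big),\qquad X_k=\bigcup_{|S|=k+1}U_S .
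$$
On $U_S$ the isomorphism class of $\cO(j)$ depends only on $j$ modulo $m_S$.

Let $\kappa$ be the ring obtained from $R/\pp$ by inverting all nonzero forms. Its nonzero homogeneous elements are units, and their degrees form the group $m_{S(\pp)}\ZZ$. So every graded $\kappa$-module is a direct sum of modules $\kappa(j)$, with $j$ determined modulo $m_{S(\pp)}$. For a perfect complex $G$, let $\rk_{\pp,j}G$ be the alternating sum of the multiplicities of $\kappa(j)$ in the homology of the fiber $G\otimes\kappa$. Tensor products of complexes are derived. We say that $G$ \emph{has rank $q\lambda$} if $\rk_{\pp,j}G=q\lambda(j,S(\pp))$ for all $\pp$ and $j$.

We write $\langle\cdots\rangle$ for the thick subcategory generated by a collection of objects. For $|S|>k$, let $E_S$ be the direct sum of the $\cO(j)$ with $0\le j<L$ and $\lambda(j,S)>0$.

\begin{definition}
Let $V$ be a locally closed substack of $X_k$. A perfect complex on $V$ is \emph{admissible} if each $\pp\in V$ has a neighborhood on which the complex lies in $\langle E_{S(\pp)}\rangle$. The admissible complexes form the category $\cP(V)$, and those supported on a closed subset $Z$ form $\cP_Z(V)$. An object $E\in\cP(V)$ is a \emph{local generator} if $E_{S(\pp)}\in\langle E\rangle$ near each $\pp$.
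\end{definition}

The category $\cP(V)$ is thick in the category of perfect complexes and is stable under twisting by $\cO(\pm L)$. Since admissibility is local, these categories, with their usual enhancement, form a Zariski sheaf of stable $\infty$-categories.

If $S\subset S'$, a class modulo $m_{S'}$ is a union of classes modulo $m_S$. By \eqref{dual}, $\lambda$ is positive on it if and only if $\lambda$ is positive on one of those. Hence $E_S$ is a local generator on $V\cap U_S$.

We use two results from $K$-theory. A strictly full triangulated subcategory $\mathcal A$ of an essentially small triangulated category $\mathcal B$ is \emph{dense} if every object of $\mathcal B$ is a direct summand of an object of $\mathcal A$.
\begin{itemize}
\item[(K1)] If $\mathcal A$ is dense in $\mathcal B$, then $K_0(\mathcal A)\to K_0(\mathcal B)$ is injective, and an object lies in $\mathcal A$ if and only if its class lies in the image \cite[Section 2]{Th}.
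\item[(K2)] Let $\mathcal A\subset\mathcal B\to\mathcal C$ be small idempotent complete stable $\infty$-categories such that $\mathcal B/\mathcal A\to\mathcal C$ is fully faithful with dense image. Then the nonconnective $K$-theory spectra form a fiber sequence $\KK(\mathcal A)\to\KK(\mathcal B)\to\KK(\mathcal C)$. For such categories $\pi_0\KK=K_0$ \cite[Section 9]{BGT}.
\end{itemize}
The next lemma follows the method of Thomason and Trobaugh \cite[Section 5]{TT}.

\begin{lemma}\label{loc}
Let $U\subset V$ be open with complement $Z$.
\begin{itemize}
\item[(a)] The functor $\cP(V)/\cP_Z(V)\to\cP(U)$ is fully faithful. In particular, if $G,G'\in\cP(V)$ and $G'|_U\in\langle G|_U\rangle$, then $G'\in\langle G,\cP_Z(V)\rangle$.
\item[(b)] If $V\subset D(f)$ for a form $f$ of positive degree and $E$ is a local generator, then $\cP(V)=\langle E\rangle$.
\item[(c)] The functor in (a) has dense image.
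\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z$ be defined by forms $g_1,\dots,g_s$ whose degrees are multiples of $L$. Let $A_a$ be the cohomological Koszul complex on $g_1^a,\dots,g_s^a$, and complete its projection onto $\cO$ to a triangle $A_a\to\cO\to B_a$. The colimit of the $B_a$ is the \v Cech complex of $U$, and so
$$
\Hom_U(G,G')=\varinjlim_a\Hom_V(G,G'\otimes B_a).
$$
The map $G'\to G'\otimes B_a$ has fiber $G'\otimes A_a\in\cP_Z(V)$. Thus every morphism on $U$ comes from the quotient category. A morphism on $V$ that vanishes on $U$ factors through some $G'\otimes A_a$, and so vanishes in the quotient.

(b) Let $G\in\cP(V)$. There are $g_1,\dots,g_s\in(R_f)_0$ without a common zero on $V$ such that $G\in\langle E\rangle$ on each set $\{g_i\ne0\}$. On a perfect complex supported on $\{g_i=0\}$ the function $g_i$ acts nilpotently. By (a), it therefore acts nilpotently on $G$ in the quotient $\cP(V)/\langle E\rangle$, and hence on all of $\langle G\rangle$ there. An object on which $g_i$ is nilpotent lies in the thick subcategory generated by the cone of $g_i$ on it. So, in the quotient, $G$ lies in the thick subcategory generated by its tensor product with the Koszul complex on $g_1,\dots,g_s$. This product is zero.

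(c) Enlarging $U$ step by step, we may assume that $V=U\cup V'$ with $V'=V\cap U_S$. By (b), $E_S$ generates $\cP(U\cap V')$, so the image of $\cP(V')$ in this category is dense. For $G\in\cP(U)$ the class of $G\oplus G[1]$ is zero. By (K1) its restriction to $U\cap V'$ extends to an object of $\cP(V')$. Gluing gives an admissible extension of $G\oplus G[1]$ to $V$.
\end{proof}

The following is an algebraic analogue, for complexes, of the construction of topological vector bundles with prescribed isotropy representations by L\"uck and Oliver \cite{LO}.

\begin{proposition}\label{exist}
There are an integer $q>0$ and a complex $\Pi\in\cP(X_k)$ of rank $q\lambda$.
\end{proposition}

\begin{proof}
If $V=U\cup V'$ is an open cover and $Z=V\setminus U$, then $\cP_Z(V)\simeq\cP_Z(V')$. By Lemma \ref{loc} and (K2), $\KK(\cP(-))$ therefore has the Mayer-Vietoris property. So $\KK(\cP(X_k))$ is the homotopy limit of the finite \v Cech diagram of the cover $(U_S)_{|S|=k+1}$. The terms of this diagram are the $\KK(\cP(U_S))$ with $|S|>k$.

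Set $w_0=1$. Consider vectors $u$ with entries $u_i\in\{0,\dots,L-1\}$, indexed by $\{0,\dots,n\}\setminus S$, and write $w\cdot u=\sum w_iu_i$. Let $\Sigma_S$ be the set of those $u$ with $\lambda(w\cdot u,S)>0$. For $S\subset S'$, forgetting coordinates maps $\Sigma_S$ to $\Sigma_{S'}$. To $u\in\Sigma_S$ we attach the graded module
$$
\Big(\prod_{i\in[n]\setminus S}x_i^{-u_i}\Big)R[x_i^{-1}:i\in S](u_0)\ \subset\ K[x_1^{\pm1},\dots,x_n^{\pm1}](u_0).
$$
It is an admissible line bundle on $U_S$, isomorphic to $\cO(w\cdot u)$. These submodules are strictly compatible with localization and the maps $\Sigma_S\to\Sigma_{S'}$. We obtain maps of spectra $\Sigma^\infty_+\Sigma_S\to\KK(\cP(U_S))$ that are natural in $S$.

The stable homotopy groups of spheres are finite in positive degrees. Hence $\Sigma^\infty_+\Sigma_S$ is rationally the Eilenberg-MacLane spectrum of $\QQ^{\Sigma_S}$. Finite homotopy limits commute with rationalization, so
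$$
\pi_0\big(\operatorname{holim}\Sigma^\infty_+\Sigma_S\big)\otimes\QQ=\varprojlim\QQ^{\Sigma_S}.
$$
Let $Q_S(u)$ be the sum of the entries $\lambda_{w\cdot v}$ over all $v\in\{0,\dots,L-1\}^{n+1}$ that extend $u$. It is a positive multiple of $\lambda(w\cdot u,S)$. Thus $Q_S$ is supported on $\Sigma_S$, and $(Q_S)_S$ is an element of the inverse limit. A multiple $q'(Q_S)_S$ with $q'>0$ lifts to the homotopy limit.

The image of this lift in $K_0(\cP(X_k))$ is the class of an object $\Pi$, and
$$
[\Pi|_{U_S}]=q'\sum_uQ_S(u)[\cO(w\cdot u)].
$$
The numbers $w\cdot v$ take each value modulo $L$ exactly $L^n$ times. Hence $\Pi$ has rank $q'L^n\lambda$.
\end{proof}

Now let $Y$ be a closed substack of $X$ that is contained in $X_k$. For $b\in\ZZ$, let $\cF(Y,b)$ be the class of coherent sheaves $F$ on $Y$ with $H^i(Y,F(j))=0$ for all $i>0$ and $j\ge b$. Each $G\in\cP(Y)$ defines two functions on this class:
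$$
s_G(F)=\sum_i\dim H^i(Y,G\otimes F),\qquad\chi_G(F)=\sum_i(-1)^i\dim H^i(Y,G\otimes F).
$$
The constants in the $O$-notation below are independent of $F$. For any function $\beta\ge0$, the complexes $G$ with $s_G=O(\beta)$ form a thick subcategory.

\begin{proposition}\label{pos}
Let $\Pi\in\cP(Y)$ have rank $q\lambda$ with $q>0$. There are a function $\beta:\cF(Y,b)\to\NN$ and an integer $e_0$ such that
\begin{itemize}
\item[(i)] $s_G=O(\beta)$ for every $G\in\cP(Y)$;
\item[(ii)] $\chi_{\Pi(eL)}\ge\beta$ for every $e\ge e_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\dim Y$, for all fields at once. If $Y$ is empty, take $\beta=0$. We shall adjoin finitely many indeterminates to $K$, keeping the notation for the extended objects. The sheaves $F$ range over those defined over the original field. A point is \emph{old} if it is the extension of a point of $Y$ over the original field. The generic points of $Y$ and the associated points of every $F$ are old.

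\emph{Step 1: general maps.} Let $U=Y\cap D(f)$ contain all old points, where $L\mid\deg f$. Let $E_1,E_2$ be vector bundles on $U$ with $\rk_{\pp,j}E_1\le\rk_{\pp,j}E_2$ for all $\pp$ and $j$. We claim that, after adjoining indeterminates and replacing $f$ by a multiple with the same properties, there is a fiberwise injective map $E_1\to E_2$.

Choose generators $\varphi_i$ of $\Hom_U(E_1,E_2)$ over $(R_f)_0$. At each point $\pp$ they span the space of degree $0$ maps between the fibers, and this space contains an injection. With new indeterminates $\tau_i$, the map $\sum\tau_i\varphi_i$ is therefore injective on the fiber at the extension of $\pp$. Its degeneracy locus is defined by forms $g_l$ of one degree, divisible by $L$. Multiply $f$ by $\sum\tau_l'g_l$, with further indeterminates $\tau'_l$. An extended prime contains this sum only if it contains all $g_l$. This proves the claim.

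\emph{Step 2: choice of $f$.} Start with $f=\sum\tau_ix_i^{L/w_i}$, so that $\cO(L)$ is trivial on $U$. Let $\lambda^+$ and $\lambda^-$ be the positive and negative parts of $\lambda$. Step 1 and \eqref{dual} give a fiberwise injective map
$$
\bigoplus_{j=0}^{L-1}\cO(j)^{\lambda_j^-}\longrightarrow\bigoplus_{j=0}^{L-1}\cO(j)^{\lambda_j^+}.
$$
Its cokernel $E$ is a vector bundle of rank $\lambda$. By Nakayama's lemma, $E$ is isomorphic near $\pp$ to the sum of the $\cO(j)^{\lambda(j,S(\pp))}$ with $0\le j<m_{S(\pp)}$. So it is a local generator, and $\cP(U)=\langle E\rangle$ by Lemma \ref{loc}(b).

As $E$ is projective, $\Pi|_U$ is represented by a bounded complex of direct summands of powers of $E$. Thus $[\Pi|_U]=[E^+]-[E^-]$ with admissible vector bundles $E^\pm$. The bundles $E^-\oplus E^q$ and $E^+$ have the same ranks, and another use of Step 1 makes them isomorphic. We now fix $f$ and $U$. For all $e$ we have
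\begin{equation}\label{class}
[\Pi(eL)|_U]=[E^q]\qquad\text{in }K_0(\cP(U)).
\end{equation}

\emph{Step 3: the boundary.} Let $\deg f=dL$, and let $Z\subset Y$ be the closed substack defined by $f$. Then $\dim Z<\dim Y$. For each $F$ there is an exact sequence
$$
0\to F(-dL)\xrightarrow{\ f\ }F\to F'\to0\qquad\text{with }F'\in\cF(Z,b+dL).
$$
Apply the induction hypothesis to $Z$ and $\Pi|_Z$, and let $\beta'(F)$ be the value of the resulting function at $F'$. By (ii) there is $e_1$ such that
\begin{equation}\label{step}
\chi_{\Pi(eL)}-\chi_{\Pi((e-d)L)}\ge\beta'\qquad\text{for }e\ge e_1 .
\end{equation}
An object $N\in\cP_Z(Y)$ is annihilated by a power of $f$. Hence it lies in the thick subcategory generated by the cones of the maps $f:N((a-1)dL)\to N(adL)$. The tensor product of such a cone with $F$ is $N(adL)\otimes F'$. So (i) for $Z$ gives
\begin{equation}\label{small}
s_N=O(\beta')\qquad\text{for every }N\in\cP_Z(Y).
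\end{equation}

\emph{Step 4: extension of $E^q$.} By \eqref{class}, Lemma \ref{loc} and (K1), there is $G\in\cP(Y)$ with $G|_U\cong E^q$. Since $\cO(L)|_U$ is trivial, $E^q$ is a direct summand of $G_0|_U$, where $G_0$ is a finite sum of sheaves $\cO(j)$ with $j\ge b$. Clearing denominators, we find $a$ such that the map $f^{2a}:G(-adL)\to G(adL)$ factors through $G_0$.

Replace $G$ by $G(-adL)$. As $H^i(Y,G_0\otimes F)=0$ for $i\ne0$, the map $f^{2a}$ is zero on $H^i(Y,G\otimes F)$ for $i\ne0$. This space is therefore a quotient of $H^{i-1}(Y,N\otimes F)$, where $N\in\cP_Z(Y)$ is the cone of $f^{2a}$ on $G$. By \eqref{small}, $\chi_G=s_G+O(\beta')$.

By \eqref{class} and (K1), the class $[\Pi(eL)]-[G]$ vanishes in $K_0(\cP(Y)/\cP_Z(Y))$. So it comes from $K_0(\cP_Z(Y))$, and for each fixed $e$
\begin{equation}\label{approx}
\chi_{\Pi(eL)}=s_G+O(\beta').
\end{equation}

\emph{Step 5: conclusion.} Set $\beta=s_G+\beta'$. By Lemma \ref{loc} we have $\cP(Y)=\langle G,\cP_Z(Y)\rangle$, and (i) follows from \eqref{small}. By \eqref{approx} there is $c\in\NN$ with $\chi_{\Pi(eL)}\ge\beta-c\beta'$ for the $d$ values $e_1\le e<e_1+d$. Repeated use of \eqref{step} gives (ii) with $e_0=e_1+cd$.
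\end{proof}

\section{Arithmetical characterization for arbitrary weights}\label{sect:ari}

We identify a quasi-polynomial $P$ with the vector $\bp=(P_s)_{s\in\ZZ/L}$ of polynomials such that $P(j)=P_s(j)$ for $j\equiv s\pmod L$.

\begin{definition}
Let $C_k\subset\RR^{\ZZ/L}$ be the convex cone generated by the $\delta_{j,m_S}$ with $|S|>k$. We set
$$
\rho(H)=\inf\{z\in\RR:\bp^{(k)}(z)\in C_k\text{ for all }k\ge0\}.
$$
\end{definition}

These are the cones of the introduction, and $C_0\supset C_1\supset\dots\supset C_n=0$. By Taylor's formula, the condition on $z$ persists when $z$ is increased. Multiplication of $H$ by $t$ raises $\deg H$, $\rho(H)$, $\Hreg H$ and $\decHreg H$ by $1$. In the standard grading $\rho(H)$ is the largest real root of the nonzero polynomials among $P,P',P'',\dots$, or $-\infty$ if there is none.

We need two observations. First, $\bp^{(k)}(z)$ always lies in the linear span of $C_k$. Indeed, by partial fractions it is a complex linear combination of the functions $s\mapsto\zeta^{-s}$, where $\zeta$ is a pole of $H$ of order $>k$. Such a pole satisfies $\zeta^{m_S}=1$ for some $S$ with $|S|>k$.

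Second, let $T\ne\emptyset$, $m\mid m_T$ and $a\in\ZZ$. Let $N(T,m,a)=K[\xi_i:i\in T](-a)$ with $\deg\xi_i=m$. It is a finite $R$-module if $x_i$ acts as $\xi_i^{w_i/m}$ for $i\in T$ and as $0$ otherwise. Its vector of polynomials is
\begin{equation}\label{test}
\binom{(z-a)/m+|T|-1}{|T|-1}\,\delta_{a,m}.
\end{equation}

\begin{proposition}\label{lower}
There is $c=c(R)$ such that $\rho(H_M)\le\reg M+c$ for all $M\ne0$.
\end{proposition}

\begin{proof}
It is enough to consider modules with $\reg M\le0$. By descending induction on $k$ we find a number $z_k$, independent of $M$, such that $\bp^{(i)}(z)\in C_i$ for all $i\ge k$ and $z\ge z_k$. The case $k=n$ is trivial.

Let $k<n$. The dual cone of $C_k$ is generated by finitely many integer vectors. So we may fix one vector $\lambda$ satisfying \eqref{dual}. We must show that $g(z)=\langle\lambda,\bp^{(k)}(z)\rangle$ is nonnegative beyond a bound independent of $M$.

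Adjoin indeterminates $\tau_{li}$ to $K$, and let $Y\subset X$ be defined by the forms $f_l=\sum_i\tau_{li}x_i^{L/w_i}$, $1\le l\le k$. Any $k$ columns of $(\tau_{li})$ are independent, so $Y\subset X_k$. For a module $N$ over the original ring, let $F_N$ be the sheaf of $N/(f_1,\dots,f_k)N$. The $f_l$ form a regular sequence on the sheaf of $N$, since each of them involves new indeterminates. In particular $F_M\in\cF(Y,kL)$.

Take $\Pi$ and $q$ from Proposition \ref{exist}. Every coherent sheaf on $X_k$ comes from a module and so has a finite resolution by sums of line bundles $\cO(j)$. Hence $[\Pi]=\sum_jb_j[\cO(j)]$ in the Grothendieck group of all perfect complexes on $X_k$. For any vector $\bp=(P_s)$ of polynomials put
$$
\Phi(\bp)(z)=\sum_jb_j(\nabla_L^kP_j)(z+j)=\sum_{i\ge k}\langle\mu_i,\bp^{(i)}(z)\rangle ,
$$
where the vectors $\mu_i\in\RR^{\ZZ/L}$ arise from Taylor expansion and do not depend on $\bp$. By \eqref{serre}, if $\bp$ belongs to $N$, then
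\begin{equation}\label{euler}
\chi_{\Pi(eL)}(F_N)=\Phi(\bp)(eL)\qquad\text{for all }e\in\ZZ.
\end{equation}
The $s$-th entry of $\mu_k$ is $L^k\sum_{j\equiv s}b_j$. Since $\Pi$ has rank $q\lambda$, the linear forms $\mu_k$ and $qL^k\lambda$ agree on the span of $C_k$.

We claim that there is a constant $A$ with
\begin{equation}\label{dom}
|\langle\mu_i,v\rangle|\le A\langle\lambda,v\rangle\qquad\text{for }i>k,\ v\in C_i .
\end{equation}
As $\lambda$ is nonnegative on the finitely many generators of $C_i$, it suffices to prove the following: if $|S|>i$ and $\lambda(a,S)=0$, then $\langle\mu_i,\delta_{a,m_S}\rangle=0$.

Let $N=N(T,m_S,a)$ with $\emptyset\ne T\subset S$. This module lives in degrees $\equiv a\pmod{m_S}$. A point $\pp$ in the support of $F_N$ has $S(\pp)\subset S$. By \eqref{dual} and $\lambda(a,S)=0$, no summand $\cO(j)$ of $E_{S(\pp)}$ has $j\equiv a\pmod{m_S}$. So $E_{S(\pp)}\otimes F_N$ has no sections over any $D(f)$ with $L\mid\deg f$. Since $\Pi$ is admissible, $\Pi\otimes F_N$ has no cohomology over all sufficiently small sets $D(f)$ of this kind. By a \v Cech cover it has no cohomology on $Y$.

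Thus \eqref{euler} shows that $\Phi(\cdot)(0)$ vanishes on the vectors \eqref{test} with $m=m_S$ and $1\le|T|\le|S|$. Their span contains $z^i\delta_{a,m_S}$, on which $\Phi(\cdot)(0)$ takes the value $i!\langle\mu_i,\delta_{a,m_S}\rangle$. This proves \eqref{dom}.

Now return to $M$. Choose $z_*=eL\ge z_{k+1}$ with $e\ge e_0$, where $e_0$ is given by Proposition \ref{pos} for $\Pi|_Y$ and $\cF(Y,kL)$. By induction $g^{(i)}(z_*)\ge0$ for $i\ge1$. From \eqref{euler} and \eqref{dom} we get
$$
0\le\Phi(\bp)(z_*)\le qL^kg(z_*)+A\sum_{i=1}^{n}g^{(i)}(z_*).
$$
By Taylor's formula, $g(z_*+y)\ge0$ as soon as $y^i/i!\ge A/(qL^k)$ for $1\le i\le n$. This bound does not involve $M$.
\end{proof}

For the opposite estimate we must pass from real cones to integral decompositions. This needs an argument, since a multiple of a series can be a Hilbert series although the series itself is not \cite{KMU}.

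\begin{proposition}\label{upper}
There is a constant $c$, depending only on the weights, such that
$$
\decHreg H\le\max\{\deg H,\rho(H)\}+c
$$
for every Hilbert series $H\ne0$.
\end{proposition}

\begin{proof}
After a shift it suffices to bound $\decHreg H$ when $\deg H\le0$ and $\rho(H)\le0$. Then $\bp=\sum_k\bp^{(k)}(0)z^k/k!$ is a nonnegative real combination of the finitely many vectors $z^k\delta_{a,m}$ with $m=m_S$ and $|S|>k$. Choose the representative $a\ge(k+1)m$. In Newton's expansion
$$
z^k=\sum_{i=0}^k\big(\nabla_m^iz^k\big)\big|_{z=a-m}\binom{(z-a)/m+i}{i}
$$
all coefficients are nonnegative, by the mean value theorem. So $z^k\delta_{a,m}$ is a nonnegative combination of vectors \eqref{test}. Each of the finitely many modules involved has a Hilbert decomposition. Hence there is $e\ge1$, independent of $H$, with $\bp\in\RR_+\Gamma_e$.

Let $\Lambda$ be the group of quasi-polynomials of all series $Q/D_{[n]}$ with $Q\in\ZZ[t^{\pm1}]$. It is a finitely generated group of vectors of rational polynomials. By Gordan's lemma, $\Lambda\cap\RR_+\Gamma_e$ is a finite union of translates of the finitely generated monoid $\Gamma_e$. So its $\Gamma_e$-stable subsets satisfy the ascending chain condition. In particular the chain of sets $\Gamma_r\cap\RR_+\Gamma_e$, $r\ge e$, becomes stationary at some $r=c$.

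Since $H$ has some Hilbert decomposition, $\bp$ lies in a member of this chain. Therefore $\bp\in\Gamma_c$. As $\deg H<c$, Proposition \ref{boundary} gives $\decHreg H\le c$.
\end{proof}

Together with $\deg H\le\Hreg H$, the two propositions prove our main result.

\begin{theorem}\label{main}
Let $R$ be a polynomial ring over a field with an arbitrary positive $\ZZ$-grading. There is a constant $c=c(R)$ such that the Hilbert series $H$ of every nonzero $R$-module satisfies
$$
\max\{\deg H,\rho(H)\}-c\le\Hreg H\le\decHreg H\le\max\{\deg H,\rho(H)\}+c .
$$
\end{theorem}

\section{Dependence on the weights and on the field}\label{sect:ex}

Both examples come from $\ZZ^n$-graded modules $M$. We call $u\in\ZZ^n$ a \emph{cohomological degree} of $M$ if $H^i_\mm(M)_u\ne0$ for some $i$. Local cohomology is Artinian, so every cohomological degree is componentwise below one of finitely many maximal ones.

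\begin{lemma}\label{generic}
Let $M$ be $\ZZ^n$-graded, let $\theta\in\RR$, and let $\omega_1,\dots,\omega_n>0$ be linearly independent over $\QQ$. For all large integers $\nu$, the weights $w_i=\lfloor\nu\omega_i\rfloor$ have the following properties.
\begin{itemize}
\item[(a)] If $\omega\cdot u<\theta$ for all cohomological degrees $u$ of $M$, then $\reg M\le\nu\theta$.
\item[(b)] Let $K'$ be any field, and let $N$ be a $\ZZ$-graded $K'[x_1,\dots,x_n]$-module with $H_N=H_M$ and $\reg N\le\nu\theta$. Then the grading of $N$ refines to a $\ZZ^n$-grading with the same Hilbert function as $M$. Any given minimal homogeneous generators of $N$ can be taken to be $\ZZ^n$-homogeneous.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) need only be checked on the finitely many maximal degrees.

For (b), let the degrees of $M$ lie in $u_0+\NN^n$. Choose $b>\theta+\sum\omega_i$ such that $b>\omega\cdot u$ for all shifts $u$ in the minimal $\ZZ^n$-graded resolution of $M$. Put
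$$
\Omega=\{u\in u_0+\NN^n:w\cdot u\le\nu b\}.
$$
For large $\nu$ this set contains those shifts and lies in a fixed finite set, on which $u\mapsto w\cdot u$ is injective. By \eqref{tor}, all shifts in the minimal resolution $(F_i)$ of $N$ are $\le\nu b$.

Since $H_N=H_M$, each basis element of $F_0$ has degree $w\cdot u$ for a unique $u\in\Omega$. Give it the multidegree $u$. Every nonzero $(F_0)_j$ with $j\le\nu b$ is then a single multigraded component, with multidegree in $\Omega$. So the basis elements of $F_1$ map to multihomogeneous elements, and we give them the corresponding multidegrees. Continuing in this way we obtain a $\ZZ^n$-graded resolution with shifts in $\Omega$. The numerators of the $\ZZ^n$-graded Hilbert series of $M$ and $N$ are supported on $\Omega$ and have the same specialization. Hence they are equal.
\end{proof}

The module $I/J$ in the next proof arises, by identifying two pairs of variables, from the relative complex of Duval, Goeckner, Klivans and Martin \cite[Remark 3.6]{DGKM}. Doolittle and Goeckner \cite{DG} used that complex for the closely related problem of decomposing $2$-fold acyclic complexes.

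\begin{theorem}\label{gap}
Let $n\ge4$ and $C>0$. Over any field there are weights $w_1,\dots,w_n$ and a Hilbert series $H$ with
$$
\decHreg H-\Hreg H>C\max_iw_i .
$$
\end{theorem}

\begin{proof}
In $A=K[x_1,\dots,x_4]$ consider the ideals
$$
J=(x_1x_4,\,x_1x_3^2,\,x_2^2x_4)\ \subset\ I=(x_1x_4,\,x_1x_2,\,x_2^2,\,x_2x_3,\,x_3^2,\,x_3x_4).
$$
In the standard grading $A/J$ has the Hilbert-Burch resolution
$$
0\to A(-4)^2\to A(-2)\oplus A(-3)^2\to A .
$$
The ring $A/I$ has the basis $1,x_1^{a+1},x_4^{a+1},x_1^ax_3,x_2x_4^a$ with $a\ge0$. So $x_1+x_4$ is a nonzerodivisor on it, and its Hilbert series is $(1+3t)/(1-t)$. Both rings are thus Cohen-Macaulay with $a$-invariant $0$. Hence the cohomological degrees $u$ of $I/J$ have total degree $|u|\le0$.

Let $M$ be obtained from $I/J$ by the flat base change $x_i\mapsto x_i^k$, and let $x_5,\dots,x_n$ act as zero. Then $\dim M=2$, and the cohomological degrees of $M$ satisfy $|u|\le4k-4$. For $u\in\NN^4$ the component $M_u$ has dimension $1$ if $x^{\lfloor u/k\rfloor}\in I\setminus J$. All other components vanish.

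A $\ZZ^n$-graded Hilbert decomposition of $M$ is therefore a finite partition of this set of degrees into cones $u+\NN^S$ with $|S|\le2$. Let
$$
v=(k-1,\,2k-1,\,2k-1,\,k-1).
$$
All points $v+(a,a,0,0)$ with $a\ge0$ are degrees of $M$. So one of the cones has $S=\{1,2\}$ and $u=(u_1,u_2,2k-1,k-1)$. Here $u_2\ge k$, because $x_1^ax_3\notin I$. By the symmetry $x_i\leftrightarrow x_{5-i}$ there is a corresponding cone with $S=\{3,4\}$. The two cones cannot both contain $v$, and we may assume that the first does not. Then $u_1\ge k$ or $u_2\ge2k$. In either case $|u|\ge5k-2$.

Choose $\omega_i\in(1,3/2)$, linearly independent over $\QQ$ and close to $1$, and let $\nu$ be large. Lemma \ref{generic}(a) gives $\reg M\le(4k-3)\nu$. By Lemma \ref{generic}(b), a Hilbert decomposition of $H_M$ of regularity $\le(5k-5)\nu$ would be $\ZZ^n$-graded. It would then have a summand of regularity greater than $(5k-2)\nu-3\nu$, a contradiction. So $\decHreg H_M-\Hreg H_M>(k-2)\nu$, whereas all $w_i<2\nu$. It remains to take $k\ge2C+2$.
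\end{proof}

For the last result we attach copies of a similar module to a common base, in order to force certain multiplication maps to be nonzero. These maps encode a projective plane through a matrix with nonzero diagonal and prescribed zeros, as in the rank bound of Haemers \cite{Ha}.

\begin{theorem}\label{char}
For every prime $p$ there are weights and a Hilbert series $H$ such that $\Hreg H$ is smaller over every field of characteristic $p$ than over any field of another characteristic.
\end{theorem}

\begin{proof}
\emph{The module.} Let $K$ have characteristic $p$, and let $V=K^3$. The indices $\alpha,\beta$ run through the $d$ pairs consisting of a point and a line of ${\mathbb P}^2({\mathbb F}_p)$ that are not incident. Represent the pair $\alpha$ by $v_\alpha\in V$ and $\varphi_\alpha\in V^*$, both defined over ${\mathbb F}_p$, with $\varphi_\alpha(v_\alpha)=1$. We use the $n=3d+1$ variables $x,s_\alpha,y_\alpha,z_\alpha$ and write multidegrees as Laurent monomials. The \emph{height} of a multidegree is its total degree in the variables other than the $s_\alpha$. We define three kinds of modules; all actions not mentioned are zero.

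Let $B$ be free over $K[x,(s_\alpha)_\alpha]$ on the following generators: a basis of $V$ in degree $x$; elements $a_\beta$ in degree $x/z_\beta$; elements $b_\alpha$ in degree $z_\alpha$; and, for $\alpha\ne\beta$ with $\varphi_\alpha(v_\beta)\ne0$, elements $c_{\alpha\beta}$ in degree $xz_\alpha/z_\beta$. The rules
$$
z_\beta a_\beta=v_\beta,\quad z_\alpha a_\beta=\varphi_\alpha(v_\beta)c_{\alpha\beta}\ \ (\alpha\ne\beta),\quad z_\alpha v=\varphi_\alpha(v)xb_\alpha,\quad z_\beta c_{\alpha\beta}=xb_\alpha
$$
define commuting operators, and so make $B$ a module.

Fix $\alpha$ and write $y=y_\alpha$, $z=z_\alpha$. Let $G=(z/x,\,1,\,x^2/z)/(x^2y/z)$, a quotient of fractional ideals of $K[x,y,z]$. Let $T$ be the $K[x,y,z]$-module with basis $x^iz^j$, where $|j|\le1$ and $i+j\ge0$, in which products leaving this basis are zero. Let $W_\alpha$ be free over $K[s_\beta:\beta\ne\alpha]$ on $1$ and the symbols $z_\beta^{-1}$, $\beta\ne\alpha$, with $z_\beta\cdot z_\beta^{-1}=1$. Set
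$$
G_\alpha=G\otimes_KW_\alpha,\qquad T_\alpha=T\otimes_KW_\alpha .
$$
The natural map $G\to T$ has cokernel $K\cdot x/z$ and induces $G_\alpha\to T_\alpha$. A homomorphism $B\to T_\alpha$ is given by
$$
a_\alpha\mapsto x/z,\quad v\mapsto\varphi_\alpha(v)x,\quad b_\alpha\mapsto z,\quad a_\beta\mapsto\varphi_\alpha(v_\beta)xz_\beta^{-1},\quad c_{\alpha\beta}\mapsto xzz_\beta^{-1}
$$
for $\beta\ne\alpha$, the remaining generators going to $0$. Define $M$ and $Q$ by the exact sequence
\begin{equation}\label{four}
0\to M\to B\oplus\bigoplus_\alpha G_\alpha\to\bigoplus_\alpha T_\alpha\to Q\to0 .
\end{equation}
Modulo the images of the $G_\beta$, the element $a_\alpha$ maps to $x/z_\alpha\in T_\alpha$. Hence $Q$ is concentrated in height $-1$.

\emph{Its regularity.} The module $T$ is free over $K[x]$ on generators of height $0$. The module $G$ has the submodule $(x^2/z)K[x,z]$, and the quotient is free over $K[y,z]$ on $z/x,1,x$. So the cohomological degrees of $G_\alpha$, $T_\alpha$ and $Q$ have height $\le-1$. Those of $B$ have height $\le0$ and total degree $\le-d$ in the $s_\alpha$. By \eqref{four}, every cohomological degree of $M$ is of one of these two types.

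Give the $s_\alpha$ a small real weight $\varepsilon>0$ and the other variables weight $1$, and set $\theta=-(d-\frac12)\varepsilon$. All cohomological degrees of $M$ then have weight $<\theta$, while the degrees
$$
u_\alpha^\pm=(z_\alpha/x)^{\pm1}\prod_{\beta\ne\alpha}s_\beta^{-1}
$$
have weight $>\theta$. These inequalities survive a small perturbation to a vector $\omega$ with entries independent over $\QQ$. Take $\nu$ large and $w$ as in Lemma \ref{generic}. Then $\reg M\le\nu\theta<w\cdot u_\alpha^\pm$. We set $H=H_M$. It has a Hilbert decomposition and so is a Hilbert series over every field.

\emph{Other fields.} Let $N$ be a module over a field $K'$ with $H_N=H$ and $\reg N\le\nu\theta$. We must show that $K'$ has characteristic $p$. By Lemma \ref{generic}(b), $N$ is $\ZZ^n$-graded with the Hilbert function of $M$. The localizations of $N$ and $M$ at any set of variables then also have the same Hilbert function, which can be read from \eqref{four}.

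Fix $\alpha$ and drop it from $s_\alpha,y_\alpha,z_\alpha,u^\pm_\alpha$. The \v Cech complex of $N$ on all variables is exact in the degrees $u^\pm$. Its terms vanish there unless every $s_\beta$ with $\beta\ne\alpha$ is inverted. Let $N'$ be the localization of $N$ at these $s_\beta$. In the degrees $u^\pm$, the dimension of a localization of $N'$ is that for $B\oplus G_\alpha$ minus that for $T_\alpha$. Inspection of the monomial bases shows that the two complexes are
\begin{align*}
u^+:&\qquad 0\to N'_x\oplus N'_y\oplus N'_z\to N'_{sx}\oplus N'_{xz}\oplus N'_{yz}\to0,\\
u^-:&\qquad 0\to N'_s\oplus N'_x\oplus N'_z\to N'_{sx}\oplus N'_{xz}\oplus N'_{yz}\to0,
\end{align*}
where each displayed summand has dimension $1$ in the indicated degree.

By exactness, $N'_x\to N'_{sx}$ is nonzero in degree $u^+$. In degree $u^-$, the sum $N'_x\oplus N'_z$ must map onto $N'_{xz}\oplus N'_{yz}$. So some $e\in(N'_x)_{u^-}$ has nonzero image in $N'_{xz}$. Then $(z/x)^2e$ spans $(N'_x)_{u^+}$ and has nonzero image in $N'_{sx}$.

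The module $\widetilde N=N'_{sx}$ is the localization of $N$ at $x$ and all $s_\beta$, and does not depend on $\alpha$. We have shown that $z_\alpha^2$ is nonzero on its component of degree $z_\alpha^{-1}$. The Hilbert function of $\widetilde N$ is that of the localization of $B$. Thus its component $V'$ of degree $1$ (the trivial monomial) has dimension $3$, and those of degree $z_\alpha^{\pm1}$ have dimension $1$. The component of degree $z_\alpha/z_\beta$ vanishes if $\varphi_\alpha(v_\beta)=0$.

Multiplication by $z_\alpha$ into and out of $V'$ defines a vector $v'_\alpha\in V'$ and a linear form $\varphi'_\alpha$ on $V'$. Since $z_\alpha z_\beta=z_\beta z_\alpha$, they satisfy
$$
\varphi'_\alpha(v'_\alpha)\ne0,\qquad\text{and}\qquad\varphi'_\alpha(v'_\beta)=0\ \text{ whenever }\ \varphi_\alpha(v_\beta)=0 .
$$
For a point $\pi$ of ${\mathbb P}^2({\mathbb F}_p)$, let $V'_\pi$ be the span of all $v'_{(\pi,\ell)}$. For a line $\ell$, let $V'_\ell=\sum_{\pi\in\ell}V'_\pi$. If $\pi\notin\ell$, then $\varphi'_{(\pi,\ell)}$ vanishes on $V'_\ell$ but not on $V'_\pi$. Hence $V'_\pi\subset V'_\ell$ if and only if $\pi\in\ell$.

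For $\pi\in\ell$ it follows that $0\subsetneq V'_\pi\subsetneq V'_\ell\subsetneq V'$; for the middle inclusion use a second line through $\pi$. So these spaces have dimensions $1$ and $2$, and ${\mathbb P}^2({\mathbb F}_p)$ embeds in ${\mathbb P}^2(K')$ as a subplane. By von Staudt's construction of addition, this forces $p=0$ in $K'$.
\end{proof}

\end{document}
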